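\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\w}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hf}{\tfrac12}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}
\def\1{{\bf 1}}
\def\pf{\noindent{\bf Proof: \,}}

\begin{document}

\title[Factorization and classification of unitary VOSAs]{On the factorization of unitary vertex operator superalgebras and their classification up to weight $\frac32$}
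\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, every simple unitary vertex operator superalgebra is shown to be the tensor product of its free fields and of finitely many prime factors, which are unique as subalgebras. This is used to classify the unitary vertex operator superalgebras strongly generated by the conformal vector and the vectors of conformal weight at most $\frac32$. No rationality, free generation or classical limit is assumed. Apart from free fields, affine algebras, Virasoro and Neveu-Schwarz algebras and minimal $W$-algebras, the prime factors form two series inside lattice vertex operator superalgebras, one extension of $E_8$ at level $2$, and one family with $2N$ supercurrents for each $N\geq1$. Both results strengthen theorems of Ai and Lin.
\end{abstract}
\maketitle

\section{Introduction}
A vertex operator algebra is unitary if it has a positive definite Hermitian form which is invariant with respect to an anti-linear involution \cite{DL}, \cite{CKLW}. Ai and Lin \cite{AL} extended this notion to superalgebras and proved that every unitary vertex operator superalgebra is a finite direct sum of simple unitary ones of strong CFT type. From this they obtained the classification of those generated in weight $\frac12$ or in weight $1$: the simple ones are tensor products of free fermion, Heisenberg and integrable affine algebras. The general theory was developed further in \cite{CGH}, and the weight one classification has recently been proved with rationality in place of unitarity \cite{SY}.

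The next weight, $\frac32$, is the weight of the supercurrents of a superconformal algebra. The commutation relations are now nonlinear, and the known classifications need extra hypotheses. Nonlinear superconformal algebras with a free parameter were listed by Fradkin and Linetsky \cite{FL} and by Bowcock \cite{Bo}. De Sole \cite{DS} classified vertex algebras generated by a Virasoro field and primary fields of weights $1$ and $\frac32$ under the assumption of a quasi-classical limit, so that the level can be varied. The algebras on these lists are minimal $W$-algebras \cite{KW}. Kac, M\"oseneder Frajria and Papi determined which minimal $W$-algebras are unitary \cite{KMP1}, and they treat other $W$-algebras in \cite{KMP2}. Johnson-Freyd \cite{JF} studied $N=1$ superalgebras whose even part is affine. These results leave open which unitary algebras exist in general, since at a fixed integral level the Jacobi identity needs to hold only modulo null vectors.

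Our first result refines the structure theorem of \cite{AL}. Each simple summand is the tensor product of a free fermion algebra, a Heisenberg algebra and finitely many algebras which admit no further factorization, and all of these are uniquely determined as subalgebras (Theorem \ref{factor}). This is an analogue of the de Rham decomposition of a Riemannian manifold and of Eichler's decomposition of a lattice. The splitting of free fermions is due to Goddard and Schwimmer \cite{GS}.

Our main result, Theorem \ref{main}, carries the classification of \cite{AL} from weight $1$ to weight $\frac32$. It lists all unitary vertex operator superalgebras which are strongly generated by the conformal vector and vectors of weight at most $\frac32$. The list is larger than that of \cite{KMP1}. In particular, for every $N$ it contains a family with $2N$ supercurrents and $sl_N$ currents of level one, whose central charge varies continuously. We have not found this family in the literature for $N\geq 3$. The proof rests on a quartic identity on $V_{\frac32}$ and on a dichotomy for a highest weight vector $u\in V_{\frac32}$. If the operator product of $u$ with itself is singular, the identity leaves only minimal $W$-algebras. Otherwise $u$ and its conjugate generate an $N=2$ algebra, and the position of its conformal vector relative to the currents determines the highest weight.

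Section 2 fixes notation and constructs the algebras which occur in the classification. The factorization theorem is proved in Section 3, and the classification in Section 4.

\section{Unitary vertex operator superalgebras with generators of weight $\frac32$}
\subsection{Preliminaries}
We use the definitions of \cite{AL}; in particular, the odd vectors are those of weight in $\frac12+\Z$. Unless stated otherwise, $(V,\phi)$ is a simple unitary vertex operator superalgebra with $(\1,\1)=1$. Write $\bar a=\phi(a)$, $|a|^2=(a,a)$ and $a(n)=a_{n+\wt a-1}$. If $a$ is quasi-primary, the adjoint of $a(n)$ is $-\bar a(-n)$ for $\wt a=1$ and $\bar a(-n)$ for $\wt a=\frac32,2$. We define symmetric bilinear forms by $\la a,b\ra=-(a,\bar b)$ on $V_1$ and $\la a,b\ra=(a,\bar b)$ on $V_{\frac32}$ and $V_2$. A subscript $\R$ denotes the $\phi$-fixed vectors.

The following facts will be used freely; see \cite{AL}, \cite{CKLW}, \cite{CGH}, \cite{FQS}.

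(1) A unitary vertex operator superalgebra is simple if and only if $V_0=\C\1$. A \emph{unitary subalgebra} $B$, that is, a graded vertex subalgebra stable under $\phi$ and $L(1)$, is simple and unitary. Its conformal vector $\w_B$ is the orthogonal projection of $\w$ to $B$, and its commutant is a unitary subalgebra containing $\w-\w_B$. Two commuting unitary subalgebras generate their tensor product.

(2) A nonzero quasi-primary $\sigma\in V_2$ with $\bar\sigma=\sigma$ and $\sigma(0)\sigma=2\sigma$ is a Virasoro vector of central charge $2|\sigma|^2=2\la\sigma,\w\ra\geq\frac12$.

(3) The Lie algebra $\g=V_1$ is reductive with compact form $\g_\R$. It generates a unitary subalgebra $A$, the tensor product of a Heisenberg algebra and of affine algebras $A^i=L_{\hat\g_i}(k_i,0)$. Here the $\g_i$ are the simple ideals and the levels $k_i$ are positive integers.

We let $\g$ act on $V$ by zero modes. Put $\w'=\w-\w_A$, and let $\w_i$ be the Sugawara vector of $A^i$. Fix a $\phi$-stable Cartan subalgebra $\h$ and positive roots, let $w_0$ be the longest element of the Weyl group, and identify $\h^*$ with $\h$ by $\la\,,\ra$. Thus \emph{the long roots of $\g_i$ have squared length $2/k_i$}. Choose unit root vectors with $\bar e_\alpha=-e_{-\alpha}$, so that $[e_\alpha,e_{-\alpha}]=\alpha$. The coordinates $\epsilon_j$ and fundamental weights $\varpi_j$ are those of Bourbaki. Let $\Omega=\sum x_j\otimes x_j$, where $\{x_j\}$ is a basis of $\g$ orthonormal for $\la\,,\ra$, and write $a\odot b=\frac12(a\otimes b+b\otimes a)$.

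The vectors $x\cdot y=\frac12(x(-1)y+y(-1)x)$, $x,y\in\g$, span the quasi-primary part of $A_2$. For quasi-primary $s\in V_2$, skew-symmetry gives $x(1)s=s(0)x$. From this and the affine commutation relations,
\begin{equation}\label{gram}
\la s,x\cdot y\ra=\la s(0)x,y\ra,\qquad \la x\cdot y,x'\cdot y'\ra=\la(2-\Omega)(x\odot y),x'\odot y'\ra .
\end{equation}

Suppose that $V_{\frac12}=0$, and put $U=V_{\frac32}$. For $u,v\in U$ define
$$u\times v=u(\hf)v\in\g,\qquad u\circ v=u(-\hf)v-\hf L(-1)(u\times v)\in V_2 .$$
By skew-symmetry, $\times$ is antisymmetric, $\circ$ is symmetric, and $u(\frac12)s=s(0)u$. The vector $u\circ v$ is quasi-primary. Taking adjoints, we obtain for $x,y\in\g$ and quasi-primary $s\in V_2$
\begin{equation}\label{pair}
\la x,u\times v\ra=\la xu,v\ra,\quad \la s,u\circ v\ra=\la s(0)u,v\ra,\quad \la x\cdot y,u\circ v\ra=\hf\la (xy+yx)u,v\ra .
\end{equation}

Recall that a graded subspace \emph{strongly generates} $V$ if the vectors $a^1_{-n_1}\cdots a^r_{-n_r}\1$, with $a^j$ in that subspace and $n_j\geq1$, span $V$. Generators of positive weight are strong generators as soon as their products $a_nb$, $n\geq0$, lie in this span. Let $\CC$ be the class of simple unitary vertex operator superalgebras strongly generated by $\w$ and the vectors of weight at most $\frac32$. Let $\CC_0$ be the subclass in which $\w$ can be omitted.

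We call $V\in\CC$ \emph{basic} if $V_{\frac12}=0$, $U_\R$ is a nonzero faithful irreducible $\g_\R$-module, and $U$ generates $V$. If $\lambda$ is a highest weight of $U$, we say that $V$ has \emph{type} $(\g,\lambda)$; the form on $\g$ is part of the type. Under the first two conditions we have $V_2=A_2\oplus\C\w'$, the products $u\times v$ span $\g$ by (\ref{pair}), and $\w'(0)$ acts on $U$ by a scalar $h'$. So by (\ref{pair}) the third condition says that $\w'=0$ or $h'\neq0$.

\subsection{Unitary minimal $W$-algebras}
The simple minimal $W$-algebra $W^{\min}_\kappa(\mathfrak a)$ is strongly generated by $\w$ and vectors of weights $1$ and $\frac32$ \cite{KW}. By the classification in \cite{KMP1}, it is unitary and does not collapse to its affine subalgebra in the following cases, where $k,k'$ are the levels of $\g$.
\begin{equation}\label{wtable}
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c|l}
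\mathfrak a&-\kappa&\g&U&\\ \hline
psl(2|2)&k+1&sl_2&\C^2\oplus\C^2&k\geq2\\
spo(2|3)&(k+2)/4&sl_2&\C^3&k\geq2\\
D(2,1;\frac{k+1}{k'+1})&\frac{(k+1)(k'+1)}{k+k'+2}&sl_2\oplus sl_2&\C^2\otimes\C^2&k,k'\geq1\\
spo(2|m),\ m\geq5&(k+1)/2&so_m&\C^m&k\geq1\\
F(4)&2(k+1)/3&so_7&\text{spin}&k\geq1\\
G(3)&3(k+1)/4&G_2&\C^7&k\geq1
\end{array}
\end{equation}
The Sugawara weight of $U$ is at most $\frac12$ in each case, so $h'\geq1$. Hence these algebras are basic and not in $\CC_0$. The case $psl(2|2)$, $k=1$ will appear as $\mathcal U(2,\frac12)$ below.

\subsection{Unitary subalgebras of lattice vertex operator superalgebras}
Let $\g$ be a reductive Lie algebra with a compact form and an invariant form as in (3). Let $\lambda\in\h$ be a real weight which has a nonzero component in each simple ideal and whose central component spans the center. We call $(\g,\lambda)$ \emph{minuscule} if $\la\lambda,\alpha\ra\in\{0,1\}$ for all positive roots $\alpha$. Such weights define simple currents \cite{DLM}. The following realization of the associated extensions makes their unitarity evident.

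\begin{theorem}\label{latt}
Let $(\g,\lambda)$ be minuscule.\\
(1) If $|\lambda|^2=3$, and either $w_0\lambda=-\lambda$ or $\la\lambda,w_0\lambda\ra\geq0$, there is a basic algebra $\mathcal E(\g,\lambda)\in\CC_0$ of type $(\g,\lambda)$.\\
(2) If $|\lambda|^2=2$ and $w_0\lambda=-\lambda$, there is a basic algebra $\mathcal I(\g,\lambda)\notin\CC_0$ of type $(\g,\lambda)$.
\end{theorem}
\pf Each $\g_i$ is simply laced or of type $B$ or $C$. Embed it in a simply laced algebra $\tilde\g_i$, using the identity, $so_{2n+1}\subset so_{2n+2}$ or $sp_{2n}\subset sl_{2n}$, compatibly with Cartan subalgebras and compact forms. These embeddings have index one and send minuscule coweights to weights. Now embed $\g_i$ diagonally in $\tilde\g_i^{\oplus k_i}$, and let $Q$ be the root lattice of $\bigoplus_i\tilde\g_i^{\oplus k_i}$. Then $\h$ embeds isometrically in the orthogonal sum of $\C\otimes Q$ and the center of $\g$, and $\la\lambda,Q\ra\subset\Z$. So $\Lambda=Q+\Z\lambda$ is a positive definite integral lattice. The algebra $V_\Lambda$ is unitary \cite{AL}, and its weight one space contains $\g$ as a $\phi$-stable subalgebra with the given form.

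A vector of $\h$-weight $\mu$ in $V_\Lambda$ has conformal weight at least $|\mu|^2/2$, with equality only for multiples of $e^\mu$. We have $|\lambda+\alpha|^2>|\lambda|^2-2$ for every root $\alpha$, and $|\lambda+\alpha|^2>|\lambda|^2$ for $\alpha>0$. Hence $e^\lambda$ is a highest weight vector for $\hat\g$, and the $\g$-module $W$ which it generates has lowest weight vector $e^{w_0\lambda}$.

(1) The products $(e^\lambda)_ne^{-\lambda}$, $n\geq0$, lie in the Heisenberg algebra of $\lambda$. Since $e^\lambda\otimes e^{-\lambda}$ generates the $\g$-module $W\otimes\overline W$, all nonnegative products of $W$ with $\overline W$ lie in the algebra generated by $\g$. If $w_0\lambda=-\lambda$, then $\overline W=W$. If $\la\lambda,w_0\lambda\ra\geq0$, the nonnegative products of $W$ with $W$ vanish, since they vanish on the generator $e^\lambda\otimes e^{w_0\lambda}$ of $W\otimes W$. So $\g+W+\overline W$ strongly generates the required unitary subalgebra.

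(2) Let $F$ be generated by one free fermion $\psi$, and put $u=e^\lambda\otimes\psi\in V_\Lambda\otimes F$. The products $u_n\bar u$, $n\geq 0$, involve only $\lambda$ and $\w_F$, and $\w_F(-1)u=L(-1)u-\lambda(-1)u$. As in (1), $\g$, $W\otimes\psi$ and $\w_F$ strongly generate a unitary subalgebra. It has $\w'=\w_F$ and $h'=\frac12$.\qed

\begin{remark}
{\rm Each component of $\lambda$ corresponds to an irreducible Hermitian symmetric space, say of rank $r_i$, and $\la\lambda,\lambda-w_0\lambda\ra=\sum k_ir_i$. So the cases with $w_0\lambda=-\lambda$ are the products of spaces of tube type with $\sum k_ir_i=6$ in (1) and $\sum k_ir_i=4$ in (2). The other cases in (1) are the arbitrary products with $\sum k_ir_i\leq3$, completed by a one-dimensional center.}
\end{remark}

We need one more example. There is a holomorphic vertex operator superalgebra $\mathcal E_8$ of central charge $\frac{31}2$ with even part $L_{\hat E_8}(2,0)$ and odd part $L_{\hat E_8}(2,\varpi_1)$ \cite{HM}, and it is unitary \cite{Ga}. The odd part has lowest weight $\frac32$, with top space of dimension $3875$. Thus $\mathcal E_8$ is basic and lies in $\CC_0$.

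\subsection{A unitary family with $2N$ supercurrents}
The simple $N=2$ superconformal algebra of central charge $3/q>0$ is unitary if and only if $q\leq1$ or $q=1+\frac2n$ for an integer $n\geq1$; see \cite{BFK} and \cite[Section 1]{KMP1}. We combine it with an indefinite lattice, a device familiar from the inverse Kazama-Suzuki construction \cite{FST}.

\begin{theorem}\label{family}
Let $N\geq1$, and let $q>0$ satisfy
\begin{equation}\label{range}
1-\tfrac1N\leq q\leq1\qquad\text{or}\qquad q=1+\tfrac2n\ \text{ with an integer } n\geq2 .
\end{equation}
There is a basic algebra $\mathcal U(N,q)\notin\CC_0$ such that $[\g,\g]=sl_N$ has level one, $U=\C^N\oplus(\C^N)^*$ and $|\lambda|^2=q$. Here $\g=sl_N$ if $q=1-\frac1N$, and $\g=gl_N$ otherwise.
\end{theorem}
\pf Let $\mathcal N$ be the unitary $N=2$ algebra of central charge $3/q$, with unit supercurrents $G,\bar G$. Put $J=G\times\bar G$ and $\sigma=\w_{\mathcal N}-J\cdot J/2q$. Then
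$$\la J,J\ra=q,\quad J(0)G=qG,\quad G\circ\bar G=\hf J\cdot J+q\sigma,\quad G_nG=0\ \ (n\geq-1).$$
Let $\Lambda$ have an orthogonal basis $\epsilon_0,\dots,\epsilon_N$, with $\epsilon_0$ of norm $-1$ and the others of norm $1$. The formulas of \cite[Section 2.4]{AL} give an involution and an invariant Hermitian form on $V_\Lambda$ for which the $e^\nu$ are orthonormal; the definiteness of the lattice is used there only for the positivity of the form. In $\mathcal N\otimes V_\Lambda$ set
$$\nu_i=\epsilon_0+\epsilon_i,\qquad \lambda_i=J+\nu_i,\qquad u_i=G\otimes e^{\nu_i}\qquad(1\leq i\leq N).$$
The matrix $\la\lambda_i,\lambda_j\ra=q-1+\delta_{ij}$ is positive semidefinite, and it is singular only for $q=1-\frac1N$. The $\lambda_i$ and $e^{\epsilon_i-\epsilon_j}$ span a copy of $gl_N$. The $u_i$ are primary of weight $\frac32$, they have weights $\lambda_i$ under $gl_N$, and they span the standard $sl_N$-module.

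Since $\la\nu_i,\nu_j\ra\geq-1$, we have $(u_i)_nu_j=0$ for $n\geq0$. Multiplying the operator products in the two tensor factors gives
$$u_1\times\bar u_1=\lambda_1,\qquad u_1\circ\bar u_1=\hf\lambda_1\cdot\lambda_1+q\sigma ,$$
and the products of $u_i$ with $\bar u_j$ follow by applying $sl_N$. Moreover, $\sigma$ commutes with $gl_N$, and
\begin{equation}\label{sigmau}
\sigma(0)u_i=\tfrac{3-q}2u_i,\qquad\sigma(-1)u_i=L(-1)u_i-\lambda_i(-1)u_i .
\end{equation}
So $gl_N$, the $u_i$, the $\bar u_i$ and $\sigma$ strongly generate a $\phi$-stable vertex subalgebra $B$.

We claim that the form is positive semidefinite on $B$. Let $P_m\subset\mathcal N$ be the space of vectors with $J(0)$-eigenvalue $mq$ which are killed by all $J(n)$, $n>0$. Let $B'$ be the span of the vectors
$$\lambda_{i_1}(-n_1)\cdots\lambda_{i_r}(-n_r)\,(p\otimes e^{\sum m_i\nu_i}),\qquad n_j>0,\quad m_i\in\Z,\quad p\in P_{\sum m_i}.$$
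With the usual exponentials $E^\pm$ of the lattice construction, write $Y(G,z)=E^-(-J,z)X(z)E^+(-J,z)$. Then $X(z)$ commutes with the $J(n)$, $n\neq0$, and its coefficients map $P_m$ to $P_{m+1}$. Hence
$$Y(u_i,z)=E^-(-\lambda_i,z)E^+(-\lambda_i,z)X(z)e_{\nu_i}z^{\nu_i}$$
preserves $B'$. So do the fields of the other generators, and $B\subset B'$. The form on $B'$ is the tensor product of a positive definite form with the Fock form of the semidefinite space $\sum\C\lambda_i$. This proves the claim.

The radical of the form on $B$ is an ideal by invariance. Let $\mathcal U(N,q)$ be the quotient. The image $\h$ of $\sum\C\lambda_i$ is nondegenerate; let $\w_\h$ be its Heisenberg conformal vector. By (\ref{sigmau}), the modes of index $-1,0,1$ of $\sigma+\w_\h$ act on the generators as $L(-1),L(0),L(1)$. So $\sigma+\w_\h$ is a conformal vector, and the quotient is unitary by \cite[Proposition 2.5]{AL}, which says that invariance need only be checked on generators. Finally, $\w'=\sigma$ and $h'=\frac{3-q}2>0$.\qed

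\begin{remark}
{\rm The algebra $\mathcal U(1,q)$ is the $N=2$ algebra, and $\mathcal U(2,\frac12)$ is the small $N=4$ algebra of central charge $6$. For $N\geq3$ the minimal $W$-algebras of $sl(2|N)$ have generators of the same kind, but they are unitary only when they collapse \cite{KMP1}. So $\mathcal U(N,q)$ is not one of them.}
\end{remark}

\section{Tensor product structures of unitary vertex operator superalgebras}
\subsection{Generators of a tensor product}
We write $V=B\otimes C$ if $B$ and $C$ are commuting unitary subalgebras which generate $V$, and we then call $B$ a \emph{factor} of $V$. We call $V\neq\C\1$ \emph{prime} if its only factors are $\C\1$ and $V$.

Let $V_+=\bigoplus_{n>0}V_n$, let $C_1(V)$ be the span of all $a_{-1}b$ and $L(-1)a$ with $a,b\in V_+$, and let $G(V)$ be the orthogonal complement of $C_1(V)$ in $V_+$. A graded subspace of $V_+$ strongly generates $V$ if and only if it projects onto $G(V)$ (cf.\ \cite{KL}). The formula for vertex operators on a tensor product gives $C_1(B\otimes C)=C_1(B)\oplus C_1(C)\oplus(B_+\otimes C_+)$. Hence
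\begin{equation}\label{gen}
G(B\otimes C)=G(B)\oplus G(C).
\end{equation}
Now $V\in\CC$ means that $G(V)_n=0$ for $n>2$ and that $G(V)_2$ is spanned by the projection of $\w$. For $V\in\CC_0$ one requires in addition $G(V)_2=0$. Thus (\ref{gen}) has the following consequence.

\begin{lemma}\label{class}
The algebra $B\otimes C$ lies in $\CC$ if and only if both factors lie in $\CC$ and at least one lies in $\CC_0$. It lies in $\CC_0$ if and only if both factors do.
\end{lemma}

\subsection{Unique factorization}
Let $F(V)$ be the free fermion algebra generated by $V_{\frac12}$. Let $H(V)$ be the Heisenberg algebra generated by $\z(V)=\{x\in V_1\mid x(0)=0\text{ on }V\}$.

\begin{theorem}\label{factor}
A simple unitary vertex operator superalgebra $V$ has only finitely many prime factors $P_1,\dots,P_r$ which are not free fermion or Heisenberg algebras, and
$$V=F(V)\otimes H(V)\otimes P_1\otimes\cdots\otimes P_r .$$
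Every factor of $V$ is the tensor product of a factor of $F(V)$, a factor of $H(V)$ and some of the $P_i$.
\end{theorem}
\pf The algebras $F(V)$ and $H(V)$ commute. The Stone-von Neumann theorem and its Clifford analogue give $V=F(V)\otimes H(V)\otimes V^0$, where $V^0$ is their commutant. Clearly $V^0_{\frac12}=0$ and $\z(V^0)=0$. If $V=B\otimes C$, then $V_{\frac12}=B_{\frac12}\oplus C_{\frac12}$ and $\z(V)=\z(B)\oplus\z(C)$, so $V^0=B^0\otimes C^0$. We may therefore assume that $V=V^0$.

Suppose that $V=B\otimes C=D\otimes E$. We claim that
\begin{equation}\label{refine}
B=(B\cap D)\otimes(B\cap E).
\end{equation}
The orthogonal projections $\pi_B,\pi_D$ of $V_1$ onto the ideals $B_1,D_1$ act as $0$ or $1$ on each simple ideal, and they preserve the center $\mathfrak t$ of $V_1$. The center acts semisimply on $G(V)$, and faithfully because $\z(V)=0$. So its weights on $G(V)$, viewed in $\mathfrak t$, span $\mathfrak t$. By (\ref{gen}), each of these weights lies in $B_1$ or $C_1$, and also in $D_1$ or $E_1$. Hence $\pi_B$ and $\pi_D$ commute.

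We have $V_2=D_2\oplus E_2\oplus(D_1\otimes E_1)$. For $x\in D_1$ and $y\in E_1$, (\ref{gram}) gives $\la\w_B,x\cdot y\ra=\la\pi_Bx,y\ra=0$. Thus $\w_B\in D_2\oplus E_2$, and so $\w_B(0)$ commutes with $\w_D(0)$. On $G(V)_n$ these operators are $n$ times the projections onto $G(B)_n$ and $G(D)_n$. Consequently $G(B)$ is the sum of its intersections with $G(D)$ and $G(E)$. Since $G(B)$ generates $B$, this proves (\ref{refine}).

Every factor other than $\C\1$ has central charge at least $\frac12$, so $V$ is a finite tensor product of primes $P_i$. If $V=D\otimes E$, then (\ref{refine}) shows that each $P_i$ lies in $D$ or in $E$. Hence $D$ is the product of the $P_i$ which it contains.\qed

\begin{remark}
{\rm Together with \cite[Theorem 3.2]{AL}, this writes every unitary vertex operator superalgebra as a direct sum of tensor products of primes. It also shows that simple unitary algebras can be cancelled from unitary isomorphisms of tensor products.}
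\end{remark}

\section{Classification of unitary vertex operator superalgebras strongly generated in weights at most $\frac32$}
\subsection{Reduction to basic algebras and a quartic identity}
By the results of Section 3, it suffices to find the prime members of $\CC$. We first reduce this to a question about highest weights.

\begin{lemma}\label{prime}
The prime members of $\CC$ are the free fermion and Heisenberg algebras of rank one, the unitary affine algebras of simple Lie algebras, the unitary Virasoro algebras with $c>0$, and the basic algebras.
\end{lemma}
\pf Let $V\in\CC$ be prime. If $V_{\frac12}\neq0$, use Theorem \ref{factor}. Otherwise $V_2=A_2\oplus\C\w'$. If $U=0$, then $V$ is generated by $A$ and $\w'$, which commute, and the assertion follows.

If $U\neq0$, let $U^1$ be the complexification of an irreducible submodule of $U_\R$, and let $B$ be the subalgebra which it generates. The operator $\w'(0)=\frac32-\w_A(0)$ preserves every $\g$-submodule of $U$. So (\ref{pair}) shows that the orthogonal complement of $U^1$ in $U$ commutes with $B$. So does the orthogonal complement in $\g$ of $U^1\times U^1\subset B$, and so does $\w-\w_B$. Thus $B$ is a factor. Hence $V=B$, both complements vanish, and $V$ is basic.

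Conversely, a basic algebra is prime, because a factorization splits $U_\R$ into two submodules. The other algebras are clearly prime.\qed

\medskip
From now on $V$ is basic. Define an operator $S$ on $S^2U$ by $\la S(u\odot v),w\odot w'\ra=\la u\circ v,w\circ w'\ra$, and put
$$\Phi=S+\Omega,\qquad f(u,v)=|u\circ v|^2-\hf|u\times v|^2 .$$

\begin{proposition}\label{quartic}
The form $\la\Phi(u\odot v),w\odot w'\ra$ is symmetric in its four arguments. If $u,v$ are unit vectors of weights $\lambda,\mu$, then
\begin{equation}\label{key}
f(u,\bar v)=f(u,v)+\la\lambda,\mu\ra .
\end{equation}
\end{proposition}
\pf Abbreviate $S(uv,ww')=\la u\circ v,w\circ w'\ra$ and $R(uv,ww')=\la u\times v,w\times w'\ra$. The commutator formula gives $[u(\frac12),v(-\frac12)]_+=(u\circ v)(0)+\frac12(u\times v)(0)$. Apply this to $w$ and pair with $w'$. Using (\ref{pair}) and $\la L(-1)x,L(-1)y\ra=-2\la x,y\ra$, we get
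$$S(uw',vw)-\hf R(uw',vw)-R(vw',uw)=S(uv,ww')+\hf R(uv,ww').$$
Also $\la\Omega(u\odot v),w\odot w'\ra=\frac12(R(uw,vw')+R(uw',vw))$ by (\ref{pair}). So the displayed equation says that the form is unchanged when $v$ and $w'$ are exchanged, which proves the first assertion. For unit weight vectors we have $u\times\bar u=\lambda$ and $v\times\bar v=\mu$, whence
\begin{equation}\label{omega}
(\Omega(u\odot v),u\odot v)=\hf\la\lambda,\mu\ra+\hf|u\times\bar v|^2 .
\end{equation}
Now (\ref{key}) is the equality $(\Phi(u\odot v),u\odot v)=(\Phi(u\odot\bar v),u\odot\bar v)$.\qed

\medskip
Define $M:S^2\g\to S^2U$ by $\la M(x\odot y),u\odot v\ra=\frac12\la(xy+yx)u,v\ra$, and let $M^t$ be its transpose. By (\ref{gram}) and (\ref{pair}), the $A_2$-component of $u\circ v$ is the image of the tensor
\begin{equation}\label{proj}
(2-\Omega)^{-1}M^t(u\odot v)
\end{equation}
under $x\odot y\mapsto x\cdot y$. The inverse is taken on the image of $2-\Omega$. If $\w'\neq0$ has central charge $c'$, the remaining component is $(2h'/c')\la u,v\ra\w'$. In particular, $S=M(2-\Omega)^{-1}M^t$ on the nontrivial isotypic components of $S^2U$.

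\begin{lemma}\label{unique}
If $\dim U=1$, then $V$ is a Neveu-Schwarz algebra. Otherwise $V$ is determined up to isomorphism by its type.
\end{lemma}
\pf If $\dim U=1$, then $\g=0$ and $V_2=\C\w$, which gives the Neveu-Schwarz relations. Let $\dim U\geq2$. The type determines the Euclidean $\g_\R$-module $U_\R$ and the number $h'$. If $h'=0$, then $\w'=0$. Otherwise take orthonormal $u,v\in U_\R$. Proposition \ref{quartic} gives $\la u\circ u,v\circ v\ra-|u\circ v|^2=\frac32|u\times v|^2$. The $\w'$-components contribute $2h'^2/c'$ to the left side, and all other terms are determined by the type. So $c'$ is determined as well.

Hence the type determines all commutators of modes of the generators $\g,U,\w$. The commutator for two generators involves only normally ordered products of smaller total weight. By induction on the total weight of the generators involved, the vacuum expectation of every product of modes is determined. So, for two algebras of the same type, sending each monomial to the same monomial is a well-defined isometry which intertwines the generating fields.\qed

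\medskip
For the rest of the argument assume $\dim U\geq2$. Fix a unit highest weight vector $u\in U$ of weight $\lambda$, and let $W$ be the $\g$-module which it generates. Let $\lambda_i$ be the component of $\lambda$ in $\g_i$, and put
$$q=|\lambda|^2>0,\qquad a_\alpha=\la\lambda,\alpha\ra .$$
For $\alpha>0$ we have $|e_\alpha(-1)u|^2=1-a_\alpha$, so $0\leq a_\alpha\leq1$. By faithfulness, every $\lambda_i$ is nonzero and the central component of $\lambda$ spans the center. Either $U=W$, or $U=W\oplus\overline W$ and $W$ has no nonzero symmetric invariant form. In the latter case $\la W,W\ra=0$, so
\begin{equation}\label{iso}
W\circ W=0\quad\text{and}\quad W\times W=0\qquad\text{if }U\neq W.
\end{equation}

We use Kostant's cascade $\theta_1,\dots,\theta_l$ of strongly orthogonal roots. It consists of the highest roots of the simple ideals, together with the cascade of the roots orthogonal to them. The cascade of a simple Lie algebra contains a short root only in types $B_n$ with $n$ odd and $G_2$, and then only the short simple root. By \cite[Proposition 1.10, Theorem 2.8]{Ko}, $w_0$ is the product of the reflections in the $\theta_j$, and $\sum e_{-\theta_j}$ has a dense orbit in $\g/\mathfrak b$ under the Borel subgroup. Put $m_j=\la\lambda,\theta_j^\vee\ra$ and $d=\sum m_j$. This is Dadok's invariant \cite{Da}; we include a proof of the properties which we need.

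\begin{lemma}\label{dadok}
If $U=W$, then $\g$ is semisimple, $2\lambda=\sum m_j\theta_j$, and $d$ is even. We have $u\circ u\neq0$ if and only if $U=W$ and $d=2$. If $u\circ u=0$ and $f(u,xyu)\neq0$ for some $x,y\in\g$, then $U=W$ and $d=4$.
\end{lemma}
\pf By (\ref{iso}) we may assume $U=W$. Then $w_0\lambda=-\lambda$, so the center vanishes and $2\lambda=\sum m_j\theta_j$. With $X=\prod e_{-\theta_j}^{m_j}$, the vector $Xu$ is a nonzero multiple of $\bar u$. Thus $0\neq\la Xu,u\ra=(-1)^d\la u,Xu\ra$, and $d$ is even.

Let $n$ be minimal such that the multilinear form $\la x_1\cdots x_nu,u\ra$ on $\g$ is nonzero. By minimality, it is symmetric and vanishes when $x_n\in\mathfrak b$. So $x\mapsto\la x^nu,u\ra$ is a nonzero polynomial on $\g/\mathfrak b$, semi-invariant under the Borel subgroup. It is therefore nonzero at $\sum e_{-\theta_j}$. Hence $2\lambda$ is a sum of $n$ cascade roots, and $n=d$.

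By (\ref{pair}), if $u\circ v$ or $u\times v$ is nonzero, then $\la x_1\cdots x_ju,v\ra\neq0$ for some $j\leq2$. This gives $d\leq2$ for $v=u$, and $d\leq4$ for $v=xyu$. Conversely, if $d=2$, then $\la Xu,u\ra\neq0$ and (\ref{pair}) give $u\circ u\neq0$.\qed

\subsection{A characterization of the minimal $W$-algebras with $u\circ u\neq0$}
We begin with a computation for $sp_{2n}$, $n\geq2$, at level $k$, where $\la x,y\ra=k\tr(xy)$. Let $Y^*$ denote the adjoint of a matrix for the symplectic form. The traceless matrices with $Z^*=Z$ form the module $\mathcal S$ of highest weight $\varpi_2$. For $Z\in\mathcal S$ put $D_ZY=ZY+YZ$. Under $\operatorname{End}\C^{2n}\cong\C^{2n}\otimes\C^{2n}$ this operator is $Z\otimes1+1\otimes Z$. Its squared Hilbert-Schmidt norm is therefore $(2n+2)|Z|^2$ on $sp_{2n}=S^2\C^{2n}$, and $(2n-2)|Z|^2$ on $\mathcal S\oplus\C=\Lambda^2\C^{2n}$. Its compression $D'_Z$ to $\mathcal S$ has squared norm $(2n-2-\frac4n)|Z|^2$.

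We identify symmetric tensors with symmetric operators. The $D_Z$ then form the component of $S^2sp_{2n}$ isomorphic to $\mathcal S$. The Casimir eigenvalues on $\mathcal S$ and $sp_{2n}$ are $2n/k$ and $(2n+2)/k$, so $\Omega=-(n+2)/k$ on this component.

The next lemma holds whether or not $u\circ u$ vanishes.

\begin{lemma}\label{sp}
No simple ideal $\g_1=sp_{2n}$ with $n\geq2$ has $\lambda_1=\varpi_1$.
\end{lemma}
\pf Suppose that $\lambda=\epsilon_1+\lambda'$ with $\lambda'$ orthogonal to $\g_1$. Let $\alpha=\epsilon_1-\epsilon_2$, so that $a_\alpha=1/2k$, and let $v$ be the normalization of $e_{-\alpha}u$. Its weight $\mu$ satisfies $\la\lambda,\mu\ra=|\lambda'|^2$. We have $u\times v=0$, by (\ref{iso}) if $\lambda'=0$, and because $\lambda+\mu$ is not a root otherwise. So (\ref{key}) gives $f(u,\bar v)\geq|\lambda'|^2$.

For $x,y\in\g_1$ we have $\frac12((xy+yx)u,v)=\frac12\tr(xD_Zy)$, where $Z=\frac12(E_{12}+E_{12}^*)$ and $|Z|^2=\frac12$. So the $S^2\g_1$-component of $M^t(u\odot\bar v)$ is $D_Z/2k$, of squared norm $(n+1)/4k^2$. Outside $A^1$, the only component of $u\circ\bar v$ is $\sqrt{a_\alpha}\,\lambda'\cdot e_\alpha$. Also $|u\times\bar v|^2=a_\alpha$. By (\ref{proj}),
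$$f(u,\bar v)=\frac{n+1}{4k(2k+n+2)}+\frac{|\lambda'|^2}{2k}-\frac1{4k}<|\lambda'|^2,$$
a contradiction.\qed

\begin{theorem}\label{caseone}
If $u\circ u\neq0$, then $V$ is one of the algebras in the last five rows of (\ref{wtable}).
\end{theorem}
\pf By Lemma \ref{dadok}, $2\lambda=\theta+\theta'$, where $\theta$ is the highest root of a simple ideal and $\theta'$ is in the cascade. If $\theta'$ lies in another ideal, then $\theta/2$ and $\theta'/2$ are integral weights. So both ideals are symplectic, and both are $sl_2$ by Lemma \ref{sp}.

Otherwise $\g$ is simple, say of level $k$. If $\theta'=\theta$, then $U$ is the adjoint module, and $a_\theta\leq1$ gives $k\geq2$. If $\theta'$ is short, dominance leaves only the spin module of $so_7$ and the $7$-dimensional module of $G_2$. If $\theta'\neq\theta$ is long, then $k|\lambda|^2=1$. Up to isomorphism, the dominant weights of this length give the vector module of $so_m$ with $m\geq5$, the spin module of $so_9$, the module $\mathcal S$ of $sp_{2n}$ with $n\geq3$, and the $26$-dimensional module of $F_4$.

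By Lemma \ref{unique}, it remains to exclude the last three modules and the adjoint modules of rank at least two. We claim that in these four cases the eigenvalue of $\Phi$ on the Cartan component of $S^2U$, which has highest weight $2\lambda$, is strictly larger than its eigenvalue on any other nontrivial component. Recall that $\Omega=q$ on the Cartan component, that $\Omega<q$ on the others, and that $S\geq0$.

For the adjoint module, $M=-\Omega$. Hence $\Phi=2\Omega(2-\Omega)^{-1}$ on the nontrivial components, and this is strictly increasing in $\Omega$. For $so_9$ and $F_4$ the decompositions, written by dimension, are
\begin{align*}
so_9:&\quad S^2U=1+9+126,&& S^2\g=1+44+126+495,\\
F_4:&\quad S^2U=1+26+324,&& S^2\g=1+324+1053 .
\end{align*}
So $S=0$ on the components $9$ and $26$, and the claim holds.

For $sp_{2n}$, the nontrivial components of $S^2\g$ have highest weights $4\varpi_1$, $2\varpi_2$ and $\varpi_2$. The first does not occur in $S^2U$, so only the component formed by the $D'_Z$ needs attention. We have $\sum x_jYx_j=(\tr Y+Y^*)/2k$. Expanding the brackets gives, for $Y\in\mathcal S$,
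$$M(D_Z)Y=\sum_j[D_Zx_j,[x_j,Y]]=\tfrac1k\big(n(ZY+YZ)-\tr(ZY)\big)=\tfrac nkD'_ZY .$$
Thus $|M(D_Z)|^2=n(n-2)k^{-2}|D_Z|^2$, and on this component
$$\Phi=\frac{n(n-2)}{k(2k+n+2)}-\frac nk<0 .$$
This proves the claim.

In each of the four cases there is a root $\alpha$ with $a_\alpha=q/2$. Let $v$ be the normalization of $e_{-\alpha}u$. The tensor $u\odot v$ lies in the Cartan component. The tensor $u\odot\bar v$ has the same norm and has nonzero weight, and by Proposition \ref{quartic} it has the same expectation of $\Phi$. By the claim it also lies in the Cartan component, so $(\Omega(u\odot\bar v),u\odot\bar v)=q/2$. But $2\lambda-\alpha$ is longer than every root, so $u\times v=0$, and (\ref{omega}) gives the value $-q/4$. This is a contradiction.\qed

\subsection{The structure of basic algebras with $u\circ u=0$}
Throughout this subsection we assume $u\circ u=0$. Our aim is to show that $(\g,\lambda)$ is minuscule, with two exceptions. The first step is a version of the observation of Figueroa-O'Farrill \cite{Fi} and Getzler \cite{Ge} that the $N=2$ relations follow from a few of their number.

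\begin{lemma}\label{ntwo}
The vectors $u,\bar u$ generate a unitary $N=2$ algebra with conformal vector $(u\circ\bar u)/q$ and central charge $3/q$.
\end{lemma}
\pf Put $t=u\circ\bar u$. The modes of $u$ anticommute with each other, and
$$u(\hf)\bar u=\lambda,\qquad u(-\hf)\bar u=t+\hf L(-1)\lambda,\qquad u(-\hf)\lambda=u(\hf)L(-1)\lambda=-qu .$$
From $[u(\frac12),u(-\frac12)]_+\bar u=0$ we get $t(0)u=\frac32qu$. From $u(-\frac12)^2\bar u=0$ we get $u(-\frac12)t=\frac q2L(-1)u$, and then $t(-1)u=qL(-1)u$ by skew-symmetry. So $\w-t/q$ commutes with $u$ and, by conjugation, with $\bar u$. Hence $t/q$ is the conformal vector of the subalgebra which they generate. Its central charge is $2|t|^2/q^2=3/q$, since $|t|^2=\la t(0)u,\bar u\ra$. The relations above are those of the $N=2$ algebra with current $\lambda/q$.\qed

\medskip
It follows that $\sigma=(u\circ\bar u-\frac12\lambda\cdot\lambda)/q$ is a Virasoro vector of central charge $3/q-1$, or zero if $q=3$. In particular $q\leq3$. By (\ref{gram}) and (\ref{pair}),
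\begin{equation}\label{delta}
\sigma(0)\h=0,\qquad\sigma(0)e_{\pm\alpha}=\delta_\alpha e_{\pm\alpha},\qquad\delta_\alpha=\frac{a_\alpha(1-a_\alpha)}{2q}\qquad(\alpha>0).
\end{equation}
So $\sigma$ is orthogonal to $x\cdot y$ if $x$ is central, or if $x,y$ lie in different simple ideals. Thus $\sigma$ is the sum of a multiple of $\w'$ and of vectors $\sigma_i\in A^i$. These summands commute, so each nonzero one is a Virasoro vector, and their central charges add up to $3/q-1$. By (\ref{delta}), $(\g,\lambda)$ is minuscule if and only if all $\sigma_i$ vanish.

Let $\Delta_i$ be the eigenvalue of $\w_i(0)$ on $U$, and let $h_i^\vee$ be the dual Coxeter number of $\g_i$. Computing the central charge $c_i=2\la\sigma,\w_i\ra$ of $\sigma_i$ by (\ref{pair}) and by (\ref{gram}), we find
\begin{equation}\label{ci}
c_i=\frac{2\Delta_i-|\lambda_i|^2}q=\frac{k_i}{k_i+h_i^\vee}\tr_{\g_i}\sigma(0).
\end{equation}

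\begin{proposition}\label{interior}
Let $\theta$ be the highest root of a simple ideal $\g_1$ of level $k$. If $a_\theta<1$, then $\g=sl_2$, $\lambda=\theta/2$ and $k\geq2$.
\end{proposition}
\pf Write $a=a_\theta=m/k$ with $1\leq m<k$, and $\delta=\delta_\theta$. The vector $p=\sigma(-1)e_\theta$ lies in $A^1_2$ and satisfies $|p|^2=2\delta$ and $L(1)p=2\delta e_\theta$. We compute $p$ explicitly and compare norms.

Let $\Gamma$ be the set of roots with $\la\beta,\theta\ra=1/k$. They are positive, and $\Gamma$ is stable under $\beta\mapsto\theta-\beta$. Put $b_\beta=[e_{-\beta},e_\theta]$, so that $|b_\beta|^2=1/k$ and $[e_\beta,b_\beta]=e_\theta/k$. Let $\g^\natural$ be the centralizer of $e_{\pm\theta}$ in $\g_1$, put $\h^\natural=\h\cap\g^\natural$, and let $\lambda^\natural$ be the projection of $\lambda$ to $\h^\natural$. For $x\in\g_1$ the commutator formula gives
$$x(1)p=[x,\sigma(0)e_\theta]-\sigma(0)[x,e_\theta]+[\sigma(0)x,e_\theta].$$
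By (\ref{delta}), $p$ is therefore killed by $h(1)$ for $h\in\h$, and
\begin{equation}\label{onp}
e_{-\theta}(1)p=-2\delta\theta,\qquad e_{-\beta}(1)p=\Big(\delta+\frac{1-a}q\la\lambda^\natural,\beta\ra\Big)b_\beta\quad(\beta\in\Gamma).
\end{equation}
These conditions determine $p$ among the vectors of $\h$-weight $\theta$ in $A^1_2$.

Define a positive semidefinite operator on $\h^\natural$ by $Kh=\sum_{\beta\in\Gamma}\la h,\beta\ra\beta$. For $h\in\h^\natural$ put
$$p_0=L(-1)e_\theta-\theta(-1)e_\theta,\qquad p(h)=\sum_{\gamma\in\Gamma}\la h,\gamma\ra e_\gamma(-1)b_\gamma-\tfrac1k(Kh)(-1)e_\theta .$$
Both vectors are killed by $x(1)$ for $x\in\h$. We have
\begin{equation}\label{onph}
\begin{aligned}
e_{-\theta}(1)p_0&=-2(1-\tfrac1k)\theta,&\qquad e_{-\beta}(1)p_0&=(1-\tfrac1k)b_\beta,\\
e_{-\theta}(1)p(h)&=0,& e_{-\beta}(1)p(h)&=(1-\tfrac1k)\la(2+K)h,\beta\ra b_\beta .
\end{aligned}
\end{equation}
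The first row is immediate, and $e_{-\theta}(1)p(h)=0$ follows from $[[e_{-\theta},e_\gamma],b_\gamma]=(\gamma-\theta)/k$. For the last formula, note that
$$e_{-\beta}(1)e_\gamma(-1)b_\gamma=\la e_{-\beta},e_\gamma\ra b_\gamma+\la e_{-\beta},b_\gamma\ra e_\gamma+[[e_{-\beta},e_\gamma],b_\gamma].$$
Multiply by $\la h,\gamma\ra$ and sum over $\gamma$. Each of the first two terms gives $\la h,\beta\ra b_\beta$. Expanding $[e_{-\beta},e_\gamma]$ in an orthonormal basis $\{y\}$ adapted to $\g^\natural\oplus\C\theta$, we see that the third term gives
$$-\sum_y\big[y,[[h,[y,e_{-\beta}]],e_\theta]\big].$$
The summand with $y\in\C\theta$ contributes $-\frac1{2k}\la h,\beta\ra b_\beta$. The Casimir operator of the symmetric subalgebra $sl_2\oplus\g^\natural$ acts on its complement by half the adjoint eigenvalue $2h_1^\vee/k$. So that of $\g^\natural$ acts there by $C=(h_1^\vee-\frac32)/k$. Summing over $y\in\g^\natural$, we have on this complement
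$$\sum yhy=Ch-\hf\sum[y,[y,h]]=Ch-\big(\tfrac{h_1^\vee}k-K\big)h=\big(K-\tfrac3{2k}\big)h .$$
Hence the third term gives $\la(K-\frac2k)h,\beta\ra b_\beta$ in total. The last summand of $p(h)$ contributes $-\frac1k\la Kh,\beta\ra b_\beta$, and (\ref{onph}) follows.

Comparing (\ref{onp}) and (\ref{onph}), we obtain
$$(1-\tfrac1k)\,p=\delta p_0+\frac{1-a}q\,p\big((2+K)^{-1}\lambda^\natural\big).$$
We have $(p_0,p)=2\delta$, and (\ref{onp}) gives $(p(h),p)=\frac{1-a}{kq}\la Kh,\lambda^\natural\ra$. Taking the inner product with $p$ and inserting $\delta=a(1-a)/2q$ yields
$$q=\frac{k-m}{m(k-1)}\Big(\frac{m^2}{2k}+\la K(2+K)^{-1}\lambda^\natural,\lambda^\natural\ra\Big).$$
On the other hand, $q\geq|\lambda_1|^2=\frac{m^2}{2k}+|\lambda^\natural|^2$. This forces $m=1$, $\lambda^\natural=0$ and $\lambda=\lambda_1=\theta/2$. So $\g=sp_{2n}$ and $\lambda=\varpi_1$, and $n=1$ by Lemma \ref{sp}.\qed

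\begin{lemma}\label{star}
Let $\theta$ be the highest root of a simple ideal of level $k$, with $a_\theta=1$. Let $\alpha$ be a root with $a_\alpha>0$, and assume that $k\geq2$ or $\la\alpha,\theta\ra=0$. Then $e_{-\alpha}e_{-\theta}u\neq0$, and its normalization $v$ satisfies
$$f(u,\bar v)=a_\alpha,\qquad f(u,v)=1+2a_\alpha-q .$$
\end{lemma}
\pf Since $|\sigma(-1)e_\theta|^2=2\delta_\theta=0$, the vector $e_\theta$ commutes with $\sigma$. For $w=e_{-\alpha}e_{-\theta}u$ we therefore have
$$u\circ\bar w=e_\alpha e_\theta(u\circ\bar u)=\hf e_\alpha e_\theta(\lambda\cdot\lambda)=a_\alpha\,e_\alpha\cdot e_\theta .$$
This is nonzero by (\ref{gram}) and the assumption, so $w\neq0$. By (\ref{pair}),
$$|u\circ\bar w|^2=a_\alpha\la e_{-\alpha}\cdot e_{-\theta},u\circ\bar w\ra=a_\alpha|w|^2.$$
Also $u\times\bar w=0$, because $\alpha+\theta$ is not a root. This proves the first formula, and the second follows from (\ref{key}).\qed

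\begin{proposition}\label{eight}
Assume that $a_\theta=1$ for the highest root $\theta$ of every simple ideal. If $(\g,\lambda)$ is not minuscule, then $\g=E_8$ at level $2$ and $\lambda=\varpi_1$.
\end{proposition}
\pf Let $\sigma_1\neq0$, and let $k,\theta,h^\vee$ belong to $\g_1$. We first exclude two lists of weights. We then show that only $E_8$ lies outside them.

\emph{Step 1.} Since $c_1\geq\frac12$ and $q\geq|\lambda_1|^2$, (\ref{ci}) gives $3|\lambda_1|^2\leq4\Delta_1$. This excludes the following cases, where $n\geq3$.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccccc}
\g_1&B_n&F_4&G_2&G_2&B_4&C_3&F_4\\ \hline
k&1&1&1&2&2&2&2\\
\lambda_1&\varpi_n&\varpi_4&\varpi_1&2\varpi_1&\varpi_1+\varpi_4&\varpi_1+\varpi_3&\varpi_3\\
|\lambda_1|^2&\frac n4&1&\frac23&\frac43&\frac32&\frac32&\frac32\\
\Delta_1&\frac{2n+1}{16}&\frac35&\frac25&\frac79&1&1&\frac{12}{11}
\end{array}$$

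\emph{Step 2.} Suppose that $a_\alpha\in\frac12\Z$ for all roots of $\g_1$. Then $\g_1=\fk\oplus\fp$ is a symmetric pair, where $\fp$ is spanned by the $e_\alpha$ with $a_\alpha\notin\Z$. By (\ref{delta}), $\sigma_1(0)$ is $0$ on $\fk$ and $1/8q$ on $\fp$. Consider the following cases, with $0<2j<N$.
$$\renewcommand{\arraystretch}{1.45}
\begin{array}{l|c|c|c|c}
\g_1&\lambda_1&\fk&\eta(r)&|\lambda_1|^2\\ \hline
sl_N,\ k\geq2&\frac k2\sum_{i\leq j}(\epsilon_i-\epsilon_{N+1-i})&s(gl_{2j}\oplus gl_{N-2j})&\frac{k^2-1}{2k(k+r)}&\frac{kj}2\\
so_N,\ k,j\geq2&\frac k2\sum_{i\leq j}\epsilon_i&so_{2j}\oplus so_{N-2j}&\frac{k-1}{2(k+r-2)}&\frac{kj}4\\
sp_N,\ k\geq1&k\sum_{i\leq j}\epsilon_i&sp_{2j}\oplus sp_{N-2j}&\frac{2k+1}{4k+2r+4}&\frac{kj}2
\end{array}$$
Here $\fp$ is a tensor product of two standard modules, together with its dual in the first row. The number $\frac12-\eta(r)$ is the Sugawara weight of the standard module of $gl_r$, $so_r$ or $sp_r$ at level $k$. So the zero mode of the coset Virasoro vector $\w_1-\w_\fk$ is $0$ on $\fk$ and $\eta(2j)+\eta(N-2j)$ on $\fp$. By (\ref{gram}), $\sigma_1$ and $\w_1-\w_\fk$ are proportional. Both are nonzero Virasoro vectors, so they are equal. Thus
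$$q=\frac1{8(\eta(2j)+\eta(N-2j))}<\frac1{8\eta(2j)}\leq|\lambda_1|^2 .$$
In the three rows, the last inequality reads $k+2j\leq2j(k^2-1)$, $k+2j-2\leq jk(k-1)$ and $k+j+1\leq jk(2k+1)$. Since $q\geq|\lambda_1|^2$, these cases are excluded.

\emph{Step 3.} The level one weights with some $a_\alpha\notin\Z$ are $\varpi_n$ for $B_n$, $\varpi_j$ with $j<n$ for $C_n$, $\varpi_4$ for $F_4$ and $\varpi_1$ for $G_2$. All have been excluded, so $k\geq2$. Since $\sigma\neq0$, we have $q<3$. Lemma \ref{star} with $\alpha=\theta$ gives $f(u,v)=3-q\neq0$. By Lemma \ref{dadok}, $U=W$ and $d=4$. As $\la\lambda,\theta^\vee\ra=k\geq2$, we can write
$$2\lambda=2\theta+\beta+\gamma$$
with cascade roots $\beta,\gamma$, not necessarily distinct from each other or from $\theta$.

Under the commuting $sl_2$-subalgebras of the cascade, $u$ generates a module which contains $\bar u$ and has one-dimensional weight spaces. So the conjugate of $e_{-\beta}e_{-\theta}u$ is proportional to $e_{-\gamma}e_{-\theta}u$. Lemma \ref{star} now gives $a_\gamma=1+2a_\beta-q$ and $a_\beta=1+2a_\gamma-q$. Hence
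$$a_\beta=a_\gamma=q-1 .$$

\emph{Step 4.} Suppose that $q\neq2$. Then neither $\beta$ nor $\gamma$ is the highest root of an ideal, so $\g=\g_1$ and $k=2$. If $\beta=\gamma$, then $a_\beta=|\beta|^2\neq1$, so $\beta$ is short. Dominance leaves $\epsilon_1+\epsilon_2+\epsilon_3$ for $so_7$ and $2\varpi_1$ for $G_2$, and both have been excluded.

If $\beta\neq\gamma$, then $|\beta|^2=2a_\beta=2a_\gamma=|\gamma|^2$, so both are long and $q=\frac32$. The integral weight $\lambda-\theta$ has half the squared length of a long root, and the cascade has at least three roots. So $\g$ is $so_N$ with $N\geq7$, $sp_{2n}$ with $n\geq3$, or $F_4$. Up to triality, the dominant weights with $a_\theta=1$ and $q=\frac32$ are $\epsilon_1+\epsilon_2+\epsilon_3$ for $so_N$, $\varpi_1+\varpi_4$ for $B_4$, $\varpi_3$ for $F_4$, and $2\epsilon_1+\epsilon_2+\epsilon_3$ for $sp_{2n}$. Only the last, with $n\geq4$, has not been excluded. For it, Lemma \ref{star} with $\alpha=\epsilon_1-\epsilon_4$ gives $f(u,v)=\frac12$. But $u\circ v$ has weight $\epsilon_1+2\epsilon_2+2\epsilon_3+\epsilon_4$, which is not a weight of $V_2$. This is a contradiction.

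\emph{Step 5.} Thus $q=2$. Then $\sigma$ has central charge $\frac12$, so $c_1=\frac12$. Every cascade root of $\g_1$ which occurs in $2\lambda$ has $a_{\theta_j}=1$. So $m_j=k$ if $\theta_j$ is long, and $m_j\geq2k$ if it is short. Since $d=4$, either $\lambda_1=\frac k2\theta$ with $2\leq k\leq4$, or $k=2$ and $\lambda=\theta+\theta'$ with a long cascade root $\theta'\neq\theta$ of $\g_1$. In both cases all $a_\alpha$ for $\g_1$ lie in $\frac12\Z$. For classical $\g_1$, every dominant weight of this form with $\sigma_1\neq0$ occurs in Step 2. So $\g_1$ is exceptional.

Now $\sigma(0)=\frac1{16}$ on $\fp$, and (\ref{ci}) becomes
$$k\dim\fp=8(k+h^\vee).$$
If $\lambda_1=\frac k2\theta$, then $k$ is even by integrality and $\dim\fp=4h^\vee-8$. The equation forces $k=4$ and $h^\vee=8$, which is impossible. So $k=2$ and $\dim\fp=8+4h^\vee$. For $G_2,F_4,E_6,E_7$ this equals $24,44,56,80$. These numbers exceed the general bound $\frac12(\dim\g_1+\operatorname{rank}\g_1)$ for symmetric pairs, which equals $8,28,42,70$. Hence $\g=E_8$, and the dominant weight $\theta+\theta'$ is $\varpi_1$.\qed

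\begin{theorem}\label{casetwo}
If $u\circ u=0$, then $V$ is an algebra in the first row of (\ref{wtable}), or one of $\mathcal E_8$, $\mathcal E(\g,\lambda)$, $\mathcal I(\g,\lambda)$, $\mathcal U(N,q)$.
\end{theorem}
\pf By Lemma \ref{unique}, it suffices to identify the type. By Propositions \ref{interior} and \ref{eight}, we may assume that $(\g,\lambda)$ is minuscule.

Suppose that $U=W$. Then $w_0\lambda=-\lambda$ and $2q=\sum m_ja_{\theta_j}=d$. By Lemma \ref{dadok}, $d$ is even and at least $4$. Since $q\leq3$, we get $q=2$ or $q=3$. These are types in Theorem \ref{latt}.

Suppose that $U\neq W$, so that $f(u,v)=0$ for all $v\in W$. Let $q=3$, and let $v\in W$ be a unit lowest weight vector. By (\ref{key}), $\la\lambda,w_0\lambda\ra=f(u,\bar v)$. If this were negative, then $u\times\bar v\neq0$. Its weight $\lambda-w_0\lambda$ would be a root $\alpha$ with $a_\alpha>3$, which is impossible. So the type is again in Theorem \ref{latt}.

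Finally, let $U\neq W$ and $q<3$. No pair $\theta,\alpha$ can satisfy the hypotheses of Lemma \ref{star}, since it would give $f(u,v)=3-q\neq0$. So $[\g,\g]$ is zero or simple of level one. In the second case, the unique simple root with $a_\alpha=1$ has coefficient one in $\theta$ and is not orthogonal to $\theta$. This happens only at the ends of a diagram of type $A$. Hence $[\g,\g]=sl_N$ and $W=\C^N$ for some $N\geq1$, up to a diagram automorphism. The central component of $\lambda$ has squared length $q-1+\frac1N\geq0$. Together with Lemma \ref{ntwo} and the unitary range of the $N=2$ algebra, this gives (\ref{range}). So $V\cong\mathcal U(N,q)$.\qed

\subsection{The classification theorem}
We can now collect the results.

\begin{theorem}\label{main}
A simple unitary vertex operator superalgebra is strongly generated by its conformal vector and its vectors of weight at most $\frac32$ if and only if it is a tensor product of finitely many algebras from list {\rm(I)} and at most one algebra from list {\rm(II)}.
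\begin{enumerate}
\item[(I)] The free fermion and Heisenberg algebras of rank one; the affine algebras $L_{\hat\g}(k,0)$ with $\g$ simple and $k$ a positive integer; the algebras $\mathcal E(\g,\lambda)$ of Theorem \ref{latt}; the algebra $\mathcal E_8$.
\item[(II)] The simple unitary Virasoro and Neveu-Schwarz algebras of positive central charge; the minimal $W$-algebras in (\ref{wtable}); the algebras $\mathcal I(\g,\lambda)$ of Theorem \ref{latt}; the algebras $\mathcal U(N,q)$ of Theorem \ref{family}.
\end{enumerate}
All these algebras are unitary and prime, and the factors are unique up to order and isomorphism. The conformal vector can be omitted from the strong generators if and only if no factor from {\rm(II)} occurs. An arbitrary unitary vertex operator superalgebra has strong generators as above if and only if it is a finite direct sum of such tensor products with the same central charge.
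\end{theorem}
\pf By Lemmas \ref{prime} and \ref{unique} and Theorems \ref{caseone} and \ref{casetwo}, every prime member of $\CC$ is on one of the lists. By Section 2 and Lemma \ref{prime}, every listed algebra is a prime member of $\CC$. Those in (I) lie in $\CC_0$. Those in (II) do not, since they have $V_{\frac12}=0$ and $\w'\neq0$. The assertions about simple algebras now follow from Theorem \ref{factor} and Lemma \ref{class}. By \cite[Theorems 3.1 and 3.2]{AL}, the unitary vertex operator superalgebras are the finite direct sums of simple unitary ones with the same central charge. The vacuum vectors of the summands have weight $0$, so the generating condition holds for a direct sum if and only if it holds for each summand.\qed

\begin{remark}
{\rm An algebra generated in weights at most $1$ is strongly generated in those weights, and only the first three kinds of factors in (I) can then occur. This recovers the classification in \cite{AL}. In weight $\frac32$, strong generation cannot be weakened to generation. For instance, $V_L$ is generated by its weight $\frac32$ space for every positive definite integral lattice $L$ spanned by vectors of norm $3$.}
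\end{remark}

\end{document}
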